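\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\brho}{\boldsymbol{\rho}}

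\begin{document}
\title{Hairy graphs in odd codimension and the Johnson homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turchin and Willwacher described the hairy graph cohomology in odd codimension by a spectral sequence with two columns, whose differential was left undetermined. We identify this differential with the square of a Bockstein operator, and prove two vanishing statements for it that hold in all loop orders. We then decide when the underlying coefficient system is formal, as it always is in even codimension. For $r$ loops and $h$ hairs this happens exactly when $h\leq 2$, or $r\leq 3$, or $(r,h)$ is $(4,4)$ or $(4,6)$. The conjectured collapse of the spectral sequence remains open in general.
\end{abstract}

\maketitle

\section{Introduction}
The hairy graph complexes $\HGC_{m,n}$ compute the rational homotopy groups of the spaces of long embeddings $\R^m\to\R^n$ modulo immersions, for $n-m\geq 3$ \cite{FTW}. They decompose into pieces $\HGC^{r,h}_{m,n}$ with $r$ loops and $h$ hairs. For $r\geq 2$, Turchin and Willwacher \cite{TW} rewrote each piece as a complex $\GC^r_F$ of hairless graphs, decorated by a coefficient system $F$ on the moduli space of graphs.

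If $n-m$ is even, then $F$ is \emph{formal}, that is, quasi-isomorphic to its homology. This is the reason for the splitting of the hairy graph cohomology in \cite[Theorem 1]{TW}.

If $n-m$ is odd, their result is weaker. In this case $F=\Det^{\otimes n}\otimes\cC^h$, where for $h\geq 3$ the system $\cC^h$ has two homology groups $B^h$ and $B^{h-2}$, both representations of $\Out(F_r)$. For a representation $V$ put
\[
\cH^p(V)=H^p\bigl(\GC^r_{\Det^{\otimes n}\otimes V}\bigr),
\]
with graphs graded by their number of edges. By \cite[Theorem 2]{TW}, the cohomology of $\HGC_{m,n}^{r,h}$ is, up to degree shifts, the sum of the kernel and the cokernel of a map
\[
d_1\colon \cH^p(B^h)\to \cH^{p+2}(B^{h-2}).
\]
No formula for $d_1$ is given there, and it is conjectured that $d_1=0$. This is shown in \cite{TW} for $h\leq 2$ and for $r=2$. Bibby, Chan, Gadish and Yun \cite{BCGY} constructed the analogous spectral sequence for labelled hairs and even $n$, and proved that it collapses for $r\leq 3$. They name the differential for $r\geq 4$ as the main obstacle to further computations. We know of no earlier result about it in general loop order.

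To state our results, let $H=H_1(F_r;\K)$, with $\K$ a field of characteristic zero. Let $\Omega$ be the algebra of polynomial differential forms in variables $\theta_1,\dots,\theta_r$, and write $y_i=d\theta_i$. We count $y_i$ as one hair and $\theta_i$ as two, and denote by $\Omega^h$ the part with $h$ hairs. The group $\Aut(F_r)$ acts on $\Omega^h$, and $B^h$ is the subspace of closed forms \cite{TW2}. Hence there are exact sequences
\begin{equation}\label{eq:ses}
0\to B^h\to\Omega^h\xrightarrow{d}B^{h-1}\to 0\qquad (h\geq 2).
\end{equation}
A representation $M$ of $\Aut(F_r)$ defines a pointed version $\cH_\bullet(M)$ of the decorated graph cohomology. If $V$ is a representation of $\Out(F_r)$, there are natural maps $\varepsilon^*\colon\cH(V)\to\cH_\bullet(V)$ and $\sigma^*\colon \cH_\bullet(V)\to\cH(V)$ with $\sigma^*\varepsilon^*=\mathrm{id}$, see Section \ref{sec:coeff}. Let $\beta^*\colon\cH_\bullet^p(B^h)\to\cH_\bullet^{p+1}(B^{h-1})$ be the Bockstein operator of \eqref{eq:ses}.

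The forms of degree $>l$ span a subrepresentation $B^h_{>l}\subset B^h$. We say that a class in $\cH(B^h)$ has \emph{form degree $\leq l$} if it comes from $\cH(B^h/B^h_{>l})$. Finally, differentiation in the variables $\theta_i$ gives an equivariant map $\partial\colon B^h\to H\otimes B^{h-2}$. Informally, its dual turns a distinguished hair into a pair of hairs.

\begin{thm}\label{thm:d1}
Let $n-m$ be odd, $r\geq 2$ and $h\geq 3$. Up to a nonzero scalar,
\begin{equation}\label{eq:d1}
d_1=\sigma^*\circ\beta^*\circ\beta^*\circ\varepsilon^*.
\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] $d_1$ sends classes of form degree $\leq l$ to classes of form degree $\leq l-2$. In particular, it vanishes in form degree $\leq 2$, and its image has form degree $\leq r-2$.
\item[(b)] $d_1$ vanishes on the image of $\partial^*\colon\cH(H\otimes B^{h-2})\to\cH(B^h)$.
\end{enumerate}
\end{thm}

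Part (a) produces nonzero hairy graph classes in every loop order, see Corollary \ref{cor:classes}. Our second result gives the exact range in which the splitting of \cite[Theorem 1]{TW} has an analogue, at the level of coefficient systems, in odd codimension.

\begin{thm}\label{thm:formal}
Let $n-m$ be odd, $r\geq 2$ and $h\geq 1$. The coefficient system $\cC^h$ is formal if and only if
\[
h\leq 2,\qquad\text{or}\qquad r\leq 3,\qquad\text{or}\qquad (r,h)\in\{(4,4),(4,6)\}.
\]
In these cases $d_1=0$, for both parities of $n$.
\end{thm}

These theorems do not settle the conjecture of \cite{TW}. In the remaining cases $d_1$ is the action of a nonzero class in $\Ext^2_{\Out(F_r)}(B^{h-2},B^h)$, but such a class may still act by zero on graph cohomology. Theorem \ref{thm:formal} does show that the conjecture cannot be proved by splitting the coefficient system.

The description of $B^h$ by closed forms, and its filtration, are taken from \cite{TW2}. Related extension groups in categories of functors on free groups are studied in \cite{PV,Hai}. We use the Johnson homomorphism as in the work of Kawazumi \cite{Kaw} and Pettet \cite{Pet}. In particular, the quadratic relation in Section \ref{sec:graft} is the known one coming from the second Johnson map \cite{Kaw}, and testing cohomology classes on commuting automorphisms is a standard method.

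\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes notation. In Section \ref{sec:coeff} we recall the coefficient systems and compute $\cC^h$ on pointed graphs. Theorems \ref{thm:d1} and \ref{thm:formal} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section \ref{sec:cons} contains some consequences.

\section{Notation}\label{sec:notation}
We write $x_1,\dots,x_r$ for the generators of $F_r$ and for their classes in $H$, and put $\Det=\wedge^rH$. The irreducible representation of $\GL(H)$ with highest weight $\mu$ is denoted by $V_\mu$. Both the $y_i$ and the $\theta_i$ span copies of $H$. On $\Omega$ we have the operators
\[
\partial_i=\frac{\partial}{\partial\theta_i},\qquad \iota_i=\frac{\partial}{\partial y_i},\qquad d=\sum_i y_i\partial_i,\qquad \kappa=\sum_i\theta_i\iota_i .
\]
They satisfy $d\kappa+\kappa d=N$, where $N$ is the total degree in the $y_i$ and $\theta_i$.

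For $1\leq l\leq r$ let $Z^{l,k}$ be the space of closed $l$-forms with coefficients of degree $k$. It is isomorphic to $V_{(k+1,1^{l-1})}$, and has $N=l+k$ and $h=l+2k$. As a vector space, $B^h=\bigoplus_{l+2k=h}Z^{l,k}$. We put $B=\bigoplus_{h\geq1}B^h$ and $\Omega_+=\bigoplus_{h\geq 1}\Omega^h$. The operator $s=\kappa/N$ is a $\GL(H)$-equivariant section of $d\colon\Omega_+\to B$.

\section{Recollection: Coefficient systems}\label{sec:coeff}

\subsection{Decorated graph complexes}
We follow \cite[Section 4]{TW}. Let $\Gr_r$ be the category of connected $r$-loop graphs with vertices of valence $\geq 3$, whose morphisms are generated by isomorphisms and forest contractions. A coefficient system is a functor from $\Gr_r$ to complexes. The assignment $F\mapsto\GC^r_F$ is contravariant and exact, and preserves quasi-isomorphisms. For a representation $V$, the complex $\GC_V^r$ lies in degrees $\leq 3r-3$.

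The nerve of $\Gr_r$ is a classifying space for $\Out(F_r)$ \cite{CV}, \cite[Chapter 8]{Igusa}. Allowing vertices of lower valence does not change its homotopy type, and marking a vertex then gives a classifying space for $\Aut(F_r)$. Thus a coefficient system that sends all arrows to quasi-isomorphisms is an object of the derived category of $\Out(F_r)$-modules. Its pullback to $\Aut(F_r)$ can be computed on pointed graphs.

A representation $M$ of $\Aut(F_r)$ defines a local system on every graph $\Gamma$. The twisted cellular chains $\Gamma\mapsto C_\bullet(\Gamma;M)$ form a coefficient system, depending exactly on $M$. We set
\[
\cH_\bullet(M)=H\bigl(\GC^r_{\Det^{\otimes n}\otimes C_\bullet(-;M)}\bigr).
\]
If $V$ is a representation of $\Out(F_r)$, then $C_\bullet(-;V)=C_\bullet\otimes V$. By \cite[Lemma 1]{TW}, the augmentation $\varepsilon\colon C_\bullet\to\K$ has the natural section
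\[
\sigma(1)=\frac{1}{2r-2}\sum_{v}(\mathrm{val}(v)-2)\,v .
\]
This defines $\varepsilon^*$ and $\sigma^*$.

Let $e$ be an extension class between representations of $\Out(F_r)$. Applying $C_\bullet(-;-)$ to its pullback to $\Aut(F_r)$ gives $\mathrm{id}_{C_\bullet}\otimes e$, and
\begin{equation}\label{eq:retract}
e=\varepsilon\circ(\mathrm{id}_{C_\bullet}\otimes e)\circ\sigma .
\end{equation}
In particular, the pullback $H^*(\Out(F_r);V)\to H^*(\Aut(F_r);V)$ has a left inverse that is natural in $V$.

\subsection{The system $\cC^h$ on pointed graphs}
Let $A=\K[a]/a^2$ with $a$ even. Up to quasi-isomorphism and a degree shift, $\cC^h$ is the part with $h$ letters $a$ of the Hochschild--Pirashvili complex of $A$ \cite[Sections 3 and 4.4]{TW}. In this complex each vertex carries a copy of $A$. Each edge carries the shuffle algebra $\cO$ on one odd letter.

We have $\cO=\wedge(y)\otimes\K[\theta]$, where $y$ and $\theta$ are the words of length one and two. Deconcatenation makes $\cO$ the algebra of functions on a two-step nilpotent supergroup $G$, with
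\[
\Delta y=y\otimes1+1\otimes y,\qquad \Delta\theta=\theta\otimes 1+y\otimes y+1\otimes\theta .
\]
We identify $\Omega$ with the algebra of functions on $\Hom(F_r,G)=G^r$. This defines the action of $\Aut(F_r)$, which is dual to the one in \cite{TW2}.

\begin{lemma}\label{lem:pointed}
The pullback of $\cC^h$ to $\Aut(F_r)$ is quasi-isomorphic to the two-term complex $\Omega^h\xrightarrow{d}\Omega^{h-1}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have vertex set $V\Gamma$, edge set $E\Gamma$ and marked vertex $*$. Its Hochschild--Pirashvili complex is
\[
\cO(G^{E\Gamma})\otimes\bigotimes_{v\in V\Gamma}(\K\oplus\K a_v),\qquad\text{with differential }\ \sum_v a_v\xi_v .
\]
Here $\xi_v$ is the odd derivation given by the gauge action at $v$. It deletes a letter adjacent to $v$.

A spanning tree identifies $G^{E\Gamma}$ with $G^{V\Gamma\setminus *}\times\Hom(\pi_1(\Gamma,*),G)$, so that the gauge transformations at the vertices $v\neq*$ act by translation on the first factor. On $\cO$, deleting the first letter is surjective with kernel $\K$. Hence the subcomplex
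\[
\cO\bigl(\Hom(\pi_1(\Gamma,*),G)\bigr)\otimes(\K\oplus\K a_*),
\]
formed by the functions invariant at all $v\ne *$, is quasi-isomorphic to the whole complex. Contracting an edge restricts functions to the locus where that edge has trivial holonomy, so the inclusion is natural. Finally, $\xi_*$ acts by infinitesimal conjugation, which is $\pm2d$.
\end{proof}

For $h\geq 3$ the kernel of this complex is $B^h$, and $d$ identifies its cokernel with $B^{h-2}$. So $\cC^h$ is determined by its Postnikov invariant
\[
\fe_h\in\Ext^2_{\Out(F_r)}(B^{h-2},B^h)=H^2(\Out(F_r);W),\qquad W=\Hom(B^{h-2},B^h),
\]
and it is formal if and only if $\fe_h=0$. Let $\beta\in\Ext^1_{\Aut(F_r)}(B,B)$ be the class of the sequences \eqref{eq:ses}. By Lemma \ref{lem:pointed}, up to a nonzero scalar,
\begin{equation}\label{eq:square}
\fe_h|_{\Aut(F_r)}=\beta^2|_{B^{h-2}} .
\end{equation}

\subsection{The Johnson homomorphism}
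Let $L$ be the free Lie algebra on $H$. The action on the Malcev Lie algebra of the free three-step nilpotent group gives a homomorphism from $\Aut(F_r)$ to the algebraic group
\[
\cG=\Aut(L/L_{\geq4})=\GL(H)\ltimes\exp(\fn),\qquad \fn=\fn_1\oplus\fn_2,\quad \fn_1=\Hom(H,\wedge^2H),\quad\fn_2=\Hom(H,L_3).
\]
On the kernel $\IA_r$ of $\Aut(F_r)\to\GL(r,\Z)$, its $\fn_1$-component is the Johnson homomorphism. By a theorem of Cohen--Pakianathan, Farb and Kawazumi, this induces an isomorphism $H_1(\IA_r;\K)\cong\fn_1$, see \cite{Kaw,Pet}.

The action on $\Omega$ extends to $\cG$. The group $\GL(H)$ acts linearly and $\fn_2$ acts trivially. For $D\in\fn_1$, regard $f_i=D(x_i)$ as a two-form with constant coefficients. After rescaling $\fn$, the element $D$ acts by
\[
\rho_D=\sum_i f_i\,\partial_i .
\]
This operator commutes with $d$ and raises $N$ by one.

Thus $\beta$ is pulled back from $H^1(\cG;\End B)=H^1(\fn;\End B)^{\GL(H)}$. It is represented on the group by the cocycle $g\mapsto gsg^{-1}-s$. On $\fn$ it is represented by $D\mapsto\rho_Ds-s\rho_D$, extended by zero on $\fn_2$.

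Write $W=\bigoplus_jW_j$, where $W_j$ consists of the maps that raise $N$ by $j$. Such maps change the form degree by $2j-2$. The subspaces $W_{\geq j}$ are subrepresentations of $\Out(F_r)$.

\section{Proof of Theorem \ref{thm:d1}}\label{sec:proof1}

\subsection{The formula and part (a)}
The spectral sequence of \cite[Section 6]{TW} is induced by the Postnikov filtration of the coefficient system. So $d_1$ is the map induced by $\fe_h$, and \eqref{eq:d1} follows from \eqref{eq:retract} and \eqref{eq:square}.

The cocycle $g\mapsto gsg^{-1}-s$ raises $N$ by at least one. Hence $\beta^2$ comes from $H^2(\Aut(F_r);W_{\geq2})$. Since the left inverse given by \eqref{eq:retract} is natural, $\fe_h$ comes from $H^2(\Out(F_r);W_{\geq 2})$. Elements of $W_{\geq2}$ send $B^{h-2}_{>l-2}$ into $B^h_{>l}$. Thus $\fe_h$ descends to the quotients by these subrepresentations, which proves (a).

\subsection{Part (b)}\label{sec:graft}
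The map $\partial$ is $c\mapsto\sum_vx_v\otimes\partial_vc$. We must show that $\partial\circ\fe_h=0$. By \eqref{eq:retract} and \eqref{eq:square}, it suffices to show that $\partial_v\beta^2=0$ in the algebra $H^*(\fn;\End B)$, for every $v$.

We use the Koszul sign rule, with $y_i$, $\iota_i$ and the elements of $\fn^*$ odd. Let $\tau_i^{ab}=-\tau_i^{ba}$ be the coordinates on $\fn_1$, and put
\[
\Phi_i=\tfrac12\sum_{a,b}\tau_i^{ab}y_ay_b,\qquad \brho=\sum_i\Phi_i\partial_i .
\]
Then $\beta=[\brho,s]$. Suppose that $\phi\in\End B$ commutes with $\brho$, and that $\tilde\phi\colon B\to\Omega_+$ satisfies $d\tilde\phi=\phi$. Then $\tilde\phi-s\phi$ takes values in $B$, so $\beta\phi=[\brho,\tilde\phi]$ in cohomology.

We apply this to $\phi=y_i$ and $\phi=\partial_v$, discarding constants whenever they occur. The lifts $-y_is$ and $\partial_vs$ show that $\beta$ commutes with $y_i$ and $\partial_v$. The lifts $\theta_i$ and $\iota_v$ give
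\begin{equation}\label{eq:tworel}
\beta y_i=\Phi_i,\qquad \beta\partial_v=\sum_iw_{iv}\partial_i,\qquad\text{where } w_{iv}=\iota_v\Phi_i=-\sum_b\tau_i^{vb}y_b .
\end{equation}

Put $J_j^{abc}=\sum_i\tau_j^{ai}\tau_i^{bc}$. Up to a scalar, the coefficients of $\sum J_j^{abc}[x_a,[x_b,x_c]]$ are the Chevalley--Eilenberg differentials of the coordinates on $\fn_2$, so they vanish in $H^2(\fn)$. The kernel of $H\otimes\wedge^2H\to L_3$ is $\wedge^3H$. Therefore the classes $J_j^{abc}$ are totally antisymmetric in $a,b,c$.

Let $\Xi=\sum_{j,a,b}J_j^{vab}y_ay_b\partial_j$. Using the second relation of \eqref{eq:tworel} twice, we get
\[
\beta^2\partial_v=\sum_{i,j}w_{ji}w_{iv}\partial_j=\sum_{j,a,b}J_j^{avb}y_ay_b\partial_j=-\Xi .
\]
Using the second relation and then the first, we get instead
\[
\beta^2\partial_v=\sum_j(\beta w_{jv})\partial_j=-\sum_{i,j}\tau_j^{vi}\Phi_i\partial_j=-\tfrac12\,\Xi .
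\]
Hence $\Xi=0$, and so $\partial_v\beta^2=\beta^2\partial_v=0$. \hfill\qed

\section{Proof of Theorem \ref{thm:formal}}\label{sec:proof2}
For $h=2$ the system $\cC^h$ has only one homology group. For $h=1$ it is $C_\bullet$, which is formal by \cite[Section 5]{TW}. From now on $h\geq 3$.

\subsection{A criterion}
It is convenient to replace $Z^{l,k}$ by the isomorphic space $Y^{l,k}=\kappa(Z^{l,k})$. It consists of $(l-1)$-forms killed by $\kappa$, and the inverse of $\kappa$ is $d/N$. On an element of total degree $N$, the action of $D\in\fn_1$ then becomes
\[
\trho_D=\tfrac1N\,\kappa\rho_Dd ,
\]
and the cocycle representing $\beta$ becomes $D\mapsto\frac1N\kappa\rho_D$. So $\beta^2$ is represented by
\[
\cE\colon\wedge^2\fn_1\to W_2,\qquad \cE(D,D')=\frac{\kappa\rho_D\kappa\rho_{D'}-\kappa\rho_{D'}\kappa\rho_D}{N(N+1)} .
\]
We call a $\GL(H)$-equivariant map $P\colon\fn_1\to W_1$ a \emph{homotopy}, and put
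\[
\delta P(D,D')=[\trho_D,P_{D'}]-[\trho_{D'},P_D].
\]
Let $R$ be the kernel of the bracket $\wedge^2\fn_1\to\fn_2$.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item[(i)] If $\fe_h=0$, there is a homotopy $P$ such that $\cE(D,D')=\delta P(D,D')$ whenever $D,D'$ are the Johnson images of two commuting elements of $\IA_r$.
\item[(ii)] If $r\leq4$ and $\cE-\delta P$ vanishes on $R$ for some homotopy $P$, then $\fe_h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Recall that $\beta^2$ lifts to a class with coefficients in $W_{\geq2}$. Let $\bar e\in H^2(\IA_r;W_2)$ be the image of this lift. It is invariant under $\SL(r,\Z)$. Since $\fe_h=0$, it lies in the image $X$ of the connecting map
\[
H^1(\IA_r;W/W_{\geq2})\to H^2(\IA_r;W_2).
\]
Let $X_1\subset X$ be the image of $H^1(\IA_r;W_1)=\Hom(\fn_1,W_1)$. Then $X/X_1$ is a subquotient of $H^1(\IA_r;W/W_{\geq 1})$. Its composition factors under $\SL(r,\Z)$ therefore occur in the algebraic representations $\Hom(\fn_1,W_j)$ with $j\leq0$.

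Scalar matrices act on $\Hom(\fn_1,W_j)$ with weight $j-1$. Form degrees lie between $1$ and $r$, so $-r<j-1<0$ for these $j$. As $\SL(r,\Z)$ is Zariski dense in $\SL(H)$, none of the factors is trivial. Hence $\bar e\in X_1$.

By complete reducibility, $\bar e$ is the image of an $\SL(H)$-invariant element $P\in\Hom(\fn_1,W_1)$. Scalars act trivially on this space, so $P$ is a homotopy. Now evaluate on the two-cycle given by a commuting pair. Up to fixed nonzero constants, which we absorb into $P$, the class $\bar e$ gives $\cE(D,D')$ and the image of $P$ gives $\delta P(D,D')$.

(ii) By assumption $\cE-\delta P$ factors through an equivariant map $\fn_2\to W_2$. For $r\leq 4$ we have $W_j=0$ for $j\geq 3$. So $\cE-\delta P$ is, up to sign, the Chevalley--Eilenberg coboundary of this map. Thus $\beta^2=0$ in $H^2(\cG;W)$, and $\fe_h=0$ by \eqref{eq:retract} and \eqref{eq:square}.
\end{proof}

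\subsection{Homotopies and inner automorphisms}
For $D\in\fn_1$ define
\[
S_D=\sum_i\kappa(f_i)\,\iota_i,\qquad \lambda_D=-\sum_i\iota_i\kappa(f_i).
\]
The first is an even derivation and the second is a linear form in the $\theta_i$, acting by multiplication. Both commute with $\kappa$, so they send $Y^{l,k}$ to $Y^{l,k+1}$.

\begin{lemma}\label{lem:homotopies}
On each $Y^{l,k}$, every homotopy has the form $\alpha S+\mu\lambda$ with $\alpha,\mu\in\K$.
\end{lemma}

\begin{proof}
We have $W_1=\bigoplus\Hom(Y^{l,k},Y^{l,k+1})$. Equivariant maps $\fn_1\otimes Y^{l,k}\to Y^{l,k+1}$ correspond to the common constituents of $\wedge^2H\otimes Y^{l,k}$ and $H\otimes Y^{l,k+1}$. By the Pieri rules, these are obtained from the hook $(k+2,1^{l-1})$ by adding a box in row $2$ or in row $l+1$. So the space of such maps has dimension two if $2\leq l<r$, and dimension one otherwise.

The map $\lambda$ is nonzero. If $2\leq l<r$, take $D$ with $f_1=y_2y_3$ and all other $f_i=0$. Then $\lambda_D=0$, whereas $S_D$ is nonzero on $\theta_1^k\,\kappa(y_1y_2y_4\cdots y_{l+1})$. So $S$ and $\lambda$ are independent in this case.
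\end{proof}

We need two kinds of elements of $\fn_1$. For $i\neq j$ let $C_{ij}$ have $f_i=y_iy_j$ and all other components zero. Then $\lambda_{C_{ij}}=\theta_j$. For $v\in H$ let $I_v$ have $f_i=y_iy_v$ for all $i$, and write $I_j=I_{x_j}$. Up to a common constant, $C_{ij}$ is the Johnson image of the automorphism that conjugates $x_i$ by $x_j$, and $I_j$ is that of conjugation by $x_j$. We have $\rho_{I_v}=-y_vd$, and on $Y^{l,k}$
\begin{equation}\label{eq:inner}
\trho_{I_v}=0,\qquad S_{I_v}=-(l-1)\theta_v,\qquad\lambda_{I_v}=(r-1)\theta_v .
\end{equation}

\begin{lemma}\label{lem:inner}
Let $\nu_N=(2N+1)/N$. If $D(v)=0$, then on elements of total degree $N$
\[
\cE(D,I_v)=\nu_N\,\trho_D\,\theta_v-\nu_{N+1}\,\theta_v\,\trho_D .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_D$. It commutes with $d$, $y_v$ and $\theta_v$. If $\kappa g=0$ and $g$ has total degree $N$, then $\kappa\rho_{I_v}g=-\theta_vdg+Ny_vg$. Together with $d\kappa\rho g=(N+1)\rho g-\kappa\rho dg$, this gives
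\begin{align*}
\kappa\rho\,\kappa\rho_{I_v}g&=-\theta_v\kappa\rho dg+N\kappa(y_v\rho g),\\
\kappa\rho_{I_v}\kappa\rho g&=\theta_v\kappa\rho dg-(N+1)\kappa(y_v\rho g).
\end{align*}
The difference is $(2N+1)\kappa(y_v\rho g)-2\theta_v\kappa\rho dg$. It remains to substitute
\[
(N+1)\trho_D(\theta_vg)=\kappa(y_v\rho g)+\theta_v\kappa\rho dg,\qquad N\theta_v\trho_Dg=\theta_v\kappa\rho dg.\qedhere
\]
\end{proof}

\subsection{The non-formal cases}
Let $r\geq4$ and suppose that $\fe_h=0$. Choose $P$ as in Lemma \ref{lem:crit}(i). We test it on the following element $g\in Y^{l,k}$, where $l+2k=h-2$ and $N=l+k$:
\begin{itemize}
\item if $h$ is odd, $l=1$ and $g=\theta_1^N$;
\item if $h$ is even, $l=2$ and $g=u\,\kappa(y_1y_4)$, where $u=\theta_1^a\theta_4^b$ and $a+b=k$.
\end{itemize}
Write $P=\alpha S+\mu\lambda$ on this $Y^{l,k}$. In both cases $dg$ is divisible by $y_1$, so $\trho_{C_{12}}g=0$. On the other hand $\trho_{C_{12}}(\theta_3g)\neq0$. For $l=1$ it equals $\frac{N}{N+1}\theta_1^{N-1}\kappa(y_1y_2y_3)$, and for $l=2$ it is computed in \eqref{eq:table} below. We use three pairs of commuting automorphisms.

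\smallskip
\emph{The pair $(C_{12},I_3)$.} By Lemma \ref{lem:inner} and \eqref{eq:inner}, both $\cE$ and $\delta P$ send $g$ to a multiple of $\trho_{C_{12}}(\theta_3g)$. Comparing coefficients gives
\begin{equation}\label{eq:test1}
(r-1)\mu-(l-1)\alpha=\nu_N .
\end{equation}

\emph{The pair $(C_{12},C_{j3})$, where $j\geq 4$ is an index that does not occur in $g$.} Here $\cE$ kills $g$, while $\delta P$ sends it to $\mu\,\trho_{C_{12}}(\theta_3g)$. Hence
\begin{equation}\label{eq:test2}
\mu=0\qquad\text{if $h$ is odd or $r\geq5$}.
\end{equation}
For odd $h$ this contradicts \eqref{eq:test1}. So let $h$ be even.

\smallskip
\emph{The pair $(\phi,\psi)=(C_{12},C_{43})$.} Put $q=(a+1)(b+1)$ and $\Theta=u\,\kappa(y_1y_2y_3y_4)$. The operators are $\rho_\phi=y_1y_2\partial_1$ and $\rho_\psi=y_4y_3\partial_4$, so their arguments may be computed modulo $y_1$ and modulo $y_4$ respectively. We find
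\[
\kappa\rho_\phi g=(a+1)\,u\,\kappa(y_1y_2y_4),\qquad \kappa\rho_\psi g=(b+1)\,u\,\kappa(y_1y_3y_4),\qquad
\cE(\phi,\psi)g=\frac{2q\,\Theta}{N(N+1)} .
\]
Next,
\[
S_\psi g=u\bigl(\theta_4\kappa(y_1y_3)-\theta_3\kappa(y_1y_4)\bigr),\qquad S_\phi g=u\bigl(\theta_1\kappa(y_2y_4)-\theta_2\kappa(y_1y_4)\bigr),
\]
and therefore
\begin{equation}\label{eq:table}
\begin{aligned}
(N+1)\trho_\phi(\theta_3g)&=(a+1)\Theta, &\qquad (N+1)\trho_\phi S_\psi g&=-(a+1)(b+2)\Theta,\\
(N+1)\trho_\psi(\theta_2g)&=-(b+1)\Theta, & (N+1)\trho_\psi S_\phi g&=(a+2)(b+1)\Theta .
\end{aligned}
\end{equation}
Since $\trho_\phi g=\trho_\psi g=0$ and $N=a+b+2$, it follows that
\begin{equation}\label{eq:deltaP}
(N+1)\,\delta P(\phi,\psi)g=\bigl(\mu N-\alpha(2q+N)\bigr)\Theta .
\end{equation}
So the third condition is
\begin{equation}\label{eq:test3}
2q/N=\mu N-\alpha(2q+N).
\end{equation}

If $r\geq5$, then $\mu=0$ and $\alpha=-\nu_N$ by \eqref{eq:test1} and \eqref{eq:test2}. This violates \eqref{eq:test3}, because $\nu_N>2$.

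If $r=4$ and $h\geq8$, then $k\geq2$, and \eqref{eq:test3} must hold for the two distinct values $q=k+1$ and $q=2k$. This forces $\alpha=\mu=-1/N$, which violates \eqref{eq:test1}.

Thus $\fe_h\neq0$ in all cases not listed in the theorem.

\subsection{The formal cases}
We apply Lemma \ref{lem:crit}(ii). For $r=2$ we have $W_2=0$, and there is nothing to check. Let $r$ be $3$ or $4$.

Let $I\subset\fn_1$ be the span of the $I_v$, and put $U=\fn_1/I=V_{(1,1,0,\dots,0,-1)}$ and $R_I=R\cap(\fn_1\wedge I)$. The bracket of $D$ and $I_v$ is, up to sign, the inner derivation given by $D(v)$. It vanishes only if $D(v)=0$. Hence $R_I$ is the image of the kernel of the evaluation map $\fn_1\otimes H\to\wedge^2H$. This kernel is $\wedge^2H\otimes\mathfrak{sl}(H)$, so $R_I$ is spanned by the elements $D\wedge I_v$ with $D(v)=0$.

Let $P^1$ be the homotopy given by $\nu_N\lambda/(r-1)$ in total degree $N$. By Lemma \ref{lem:inner} and \eqref{eq:inner}, the map $\cE-\delta P^1$ vanishes on $R_I$. So it defines an element of
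\begin{equation}\label{eq:hom}
\Hom_{\GL(H)}(R/R_I,W_2).
\end{equation}
The space $R/R_I$ embeds into the kernel of the bracket $\wedge^2U\to\fn_2/\mathrm{ad}(L_2)$. The image of this bracket contains $V_{(2,1,0,\dots,0,-1)}$. Indeed, the commutator of the derivations $x_r\mapsto[x_1,x_2]$ and $x_r\mapsto[x_r,x_1]$ is a highest weight vector of that weight.

For $r=3$ we have $U=S^2H^*\otimes\Det$, and $\wedge^2U=V_{(2,1,-1)}$ is irreducible. Hence $R/R_I=0$, and $\fe_h=0$ for all $h$.

For $r=4$ the representation $U$ has dimension $20$, and its exterior square has the standard decomposition
\[
\wedge^2U=V_{(1,1,0,0)}\oplus V_{(2,1,0,-1)}\oplus V_{(2,2,-1,-1)}\oplus V_{(2,1,1,-2)},
\]
with summands of dimensions $6$, $64$, $50$ and $70$. We have just seen that the second summand does not occur in $R/R_I$. On the other hand,
\[
W_2=\begin{cases}
\Hom(Y^{2,0},Y^{4,0})=V_{(1,1,0,0)}, & h=4,\\
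\Hom(Y^{2,1},Y^{4,1})=V_{(1,1,0,0)}\oplus V_{(2,1,0,-1)}\oplus V_{(1,1,1,-1)}, & h=6.
\end{cases}
\]
In both cases the space \eqref{eq:hom} has dimension at most one.

Let $P^0$ be the homotopy equal to $3S+\lambda$ on $Y^{2,k}$ and to zero on the other summands. By \eqref{eq:inner} it vanishes on $I$, so $\delta P^0$ also defines an element of \eqref{eq:hom}. By \eqref{eq:deltaP} it is nonzero on $C_{12}\wedge C_{43}\in R$. Hence $\cE-\delta P^1$ is a multiple of $\delta P^0$ on $R$, and $\fe_4=\fe_6=0$.

Since $d_1$ is induced by $\fe_h$, the last assertion of the theorem follows as well. \hfill\qed

\section{Consequences and discussion}\label{sec:cons}
Let $T$ be the tripod graph. By \cite[Theorem 2]{TW}, the bracket $[T,-]$ identifies the first column of the spectral sequence for $h$ hairs with the second column for $h+2$ hairs. So a class $\xi$ of uni-trivalent graphs satisfies $[T,\xi]\ne0$ exactly when it is not in the image of $d_1$. Theorem \ref{thm:d1} lets us verify this prediction of the conjecture for a large family of classes.

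\begin{cor}\label{cor:classes}
Let $n-m$ be odd, $r\geq2$, $l\in\{r-1,r\}$, $k\geq 0$ and $h=l+2k$. The restriction map
\[
\cH^{3r-3}(B^h)\to\cH^{3r-3}(Z^{l,k})
\]
is surjective. If $\xi$ has nonzero restriction, then $[T,\xi]\neq0$ in $H(\HGC^{r,h+2}_{m,n})$.

In particular, for even $n$ and $k\geq1$, the space of connected Jacobi diagrams with $r$ loops and $k$ legs is a subquotient of $H(\HGC_{m,n}^{r,r+2k+2})$, in the degree just below the top.
\end{cor}

\begin{proof}
Here $Z^{l,k}=B^h_{>r-2}$ is a subrepresentation. Restriction is surjective on cochains, and hence on cohomology in the top degree $3r-3$. By Theorem \ref{thm:d1}(a) it kills the image of $d_1$. This proves the first part.

For the second part, note that $Z^{r,k}=\Det\otimes S^kH$. By \cite[Theorem 1]{TW}, the group $H^{3r-3}(\GC^r_{\Det\otimes S^kH})$ is the top cohomology of the complex with $r$ loops and $k$ hairs for odd $m$ and $n$. This is the stated space of Jacobi diagrams.
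\end{proof}

Consider next the coloured complexes of \cite[Section 6.2]{TW}. If one colour has odd codimension, their coefficient system contains every $\cC^h$ as a direct summand. By Theorem \ref{thm:formal} it is therefore not formal for any $r\geq 4$.

Finally, our results restrict where the collapse conjecture could fail. A class $z\in\cH(B^h)$ with $d_1z\neq0$ must have $r\geq4$, $h\geq3$ and $(r,h)\neq(4,4),(4,6)$. It cannot have form degree $\leq2$, and it cannot lie in the image of $\partial^*$. We do not know whether such a class exists.

\end{document}
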